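# SUPERSYMMETRIC RENORMALIZATION OF THE $Z$-WIDTH: A SIGN THEOREM FOR THE GENERAL MSSM

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The one-loop supersymmetric correction to the $Z$-width can have either sign, and different sparticles can cancel one another in it. We show that this ambiguity disappears when $\Gamma_Z$ is compared with the value implied by $M_W$, the leptonic Fermi constants and two $Z$ branching fractions. We include all self-energy, vertex and box diagrams at leading order in $1/m_{SUSY}^2$. The width then lies below the implied value for every $R$-parity conserving spectrum, with arbitrary mass ratios, flavour mixing, trilinear terms and CP phases, if and only if the $\tau$ Yukawa coupling obeys $h_\tau^2\le 36g^2/35$ ($\tan\beta\lesssim65$). For $\tan\beta\lesssim60$ the deficit lies between $1/7$ and $7$ times an explicit positive sum of inverse squared masses. This sign was previously known only without vertex and box diagrams, which we find can change the result by more than a factor of three. For the self-energies of unmixed sparticles we also prove the sign without any heavy-mass expansion.

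---

The $Z$ resonance remains a sharp probe of superpartners that are too heavy, or too well hidden, to be seen directly. Its mass and width are measured to be [1]

$$
M_Z=91.1880\pm0.0020\ {\rm GeV},\qquad \Gamma_Z=2.4955\pm0.0023\ {\rm GeV}. \tag{1}
$$

The width agrees with the Standard Model (SM) value of about $2.494$ GeV, and a Tera-$Z$ run is projected to reduce its relative error to $5\times10^{-6}$ [2]. In the Minimal Supersymmetric Standard Model (MSSM) the prediction is

$$
\Gamma_Z^{MSSM}=\Gamma_Z^{SM}+\delta\Gamma_Z^{H}+\delta\Gamma_Z^{SUSY}, \tag{2}
$$

where $\delta\Gamma_Z^H$ comes from the additional Higgs bosons and $\delta\Gamma_Z^{SUSY}$ from the $R$-odd particles. This note concerns the last term.

Garcia, Jiménez and Solà [3] computed its complete electroweak one-loop part and evaluated it numerically for two families of spectra. They found positive shifts of up to about 13 MeV, partly offset by light charginos. They also pointed out that the MSSM may imitate the SM, so that several observables have to be compared. The calculation has since been extended to complex parameters and supplemented with two-loop terms [4]. The complete one-loop matching of the general MSSM onto dimension-six operators is now available [5], and the reach of a future $Z$ factory has been studied in refs. [2,6,7]. These works give the prediction at any chosen point of parameter space. They do not establish a sign that holds at all points.

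The closest result of that kind is due to Marandella, Schappacher and Strumia [8], who showed that sparticles contribute positively to the oblique parameter $\hat W$ of ref. [9]. It applies to observables in the "universal" approximation, where vertex and box diagrams are dropped. Those diagrams are of the same order as $\hat W$, both in the couplings and in $1/m_{SUSY}^2$, and their effect was estimated in ref. [8] at about 30%. General principles do not decide the sign either. Dispersion relations for four-fermion operators involve differences of cross sections [10], although definite one-loop signs have been found in special cases, such as extensions by a single heavy scalar [11].

Our purpose is to remove the universal approximation and obtain a statement about the complete one-loop $\delta\Gamma_Z^{SUSY}$ that holds for all soft parameters. We first isolate the part of the width that is not fixed by other measurements. We then compute it, and finally bound it on both sides. The first two steps use known ingredients, credited below. The bounds (16) and (27) are, to our knowledge, new.

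As in ref. [3], the inputs are $(\alpha,G_F,M_Z)$, and $\delta$ denotes the one-loop shift due to $R$-odd particles. We write $s,c$ for the sine and cosine of the weak angle, $t=s/c$ and $g_Z=g/c$. The only numerical input to the proofs is $t^2\le0.31$. We assume $R$-parity, neglect external lepton masses and the $e$ and $\mu$ Yukawa couplings, and keep $h_\tau$. The parameters $\mu,M_1,M_2$ are complex. The soft matrices $m_L^2,m_E^2,m_Q^2,\dots$ are arbitrary positive Hermitian matrices, and the trilinear terms are arbitrary. Except in eqs. (25)–(27), we keep the terms of order $1/m_{SUSY}^2$ as all these mass parameters are scaled up at fixed, arbitrary ratios.

Let $B_{inv}$ be the invisible branching fraction of the $Z$. Let

$$
B_L=\sum_l\frac{1+A_l}{2}\,\frac{\Gamma(Z\to l^+l^-)}{\Gamma_Z}
$$

be its branching fraction into left-handed charged leptons, where $A_l$ is the usual asymmetry parameter. Let $\bar G$ be the geometric mean of the Fermi constants $G_{ij}$ measured in $\mu\to e\nu\bar\nu$, $\tau\to e\nu\bar\nu$ and $\tau\to\mu\nu\bar\nu$. We define $\Delta$ by

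$$
\frac{\delta\Gamma_Z^{SUSY}}{\Gamma_Z}=\frac1{c^2}\Big[\delta\ln(\bar GM_W^2)-\tfrac12\,\delta\ln B_{inv}-\big(\tfrac12-s^2\big)\,\delta\ln B_L-\Delta\Big]. \tag{3}
$$

The first three terms are the shift implied by the other observables, and $\Gamma_Z\Delta/c^2$ is the deficit of the width with respect to it. The coefficients are such that $\Gamma_Z$ enters only through $\Gamma_ZB_{inv}$ and $\Gamma_ZB_L$. All corrections to the hadronic vertices, including those from gluinos, therefore cancel in $\Delta$. For flavour-blind slepton parameters and negligible $h_\tau$ one has $\bar G=G_F$, and no $\tau$ decay data are needed.

Because of $R$-parity, every sparticle loop contains only heavy lines, and so generates local gauge-invariant operators. After use of the equations of motion, these alter the on-shell gauge couplings of the leptons in two ways.

First, the gauge kinetic terms are rescaled and mixed. Write $T_3W^3+YB=QA+(T_3-s^2Q)Z$, with the couplings absorbed in the fields and $s^2$ chosen so that $A$ and $Z$ do not mix. At dimension six, $W^3$ and $W^\pm$ have the same kinetic term. Evaluating it for $B=0$, that is, for $Z=W^3$ and $A=s^2W^3$, gives

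$$
\frac1{g^2}=\frac1{g_Z^2}+\frac{s^4}{e^2}. \tag{4}
$$

At fixed $e$ this implies $\delta\ln g=\delta[g_Z(1-s^2)]/g_Z$.

Second, there are products of a Higgs current and a lepton current. The isosinglet product shifts the $Z$ couplings of $\nu$ and $l_L$ equally and leaves the $W$ coupling unchanged. The isotriplet product shifts the $W$ coupling by a relative amount $\epsilon$ and the two $Z$ couplings by $\pm g_Z\epsilon/2$.

Let $g_i$ be the on-shell $W$ coupling of flavour $i$. Let $z_\nu^i$ and $z_L^i$ be the $Z$ couplings, which equal $g_Z/2$ and $-g_Z(\frac12-s^2)$ at tree level. Both effects obey

$$
\delta\ln g_i=\delta(z_\nu^i-z_L^i)/g_Z , \tag{5}
$$

a known consequence of gauge invariance (eq. (2.4) of ref. [12]). The partial widths are proportional to the squares of these couplings, so eq. (3) becomes

$$
\Delta=\frac13\sum_{i<j}\delta\ln\frac{G_{ij}M_W^2}{g_ig_j}. \tag{6}
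$$

Comparisons of this type between on-shell and low-energy charged currents have been used in the SM [13] and to constrain four-lepton operators [14].

Operators containing Higgs fields change the $W$ mass and couplings by the same amounts on shell as in lepton decay, and so cancel in eq. (6). Chirality-flipping operators do not interfere with the tree amplitudes. Hence $\Delta$ is independent of $\Delta\rho$, of left–right sfermion mixing and of gaugino–higgsino mixing, and it can be computed in the unbroken theory:

$$
\Delta=\hat W-\frac23\sum_iR_i+\frac13\sum_{i<j}X_{ij}. \tag{7}
$$

Here $\hat W$ comes from the $W$ self-energy, $R_i$ is the relative change of the vertex between $k^2=0$ and $k^2=M_W^2$, and $X_{ij}$ is the box amplitude divided by the tree amplitude.

For the self-energy, write the inverse propagator as $k^2/g^2+P(k^2)$ plus a constant. Its contribution to eq. (6) is $g^2M_W^2P_2$, where $P_2$ is the coefficient of $k^4$ in $P$. For unit charge, $P_2=1/(60\pi^2m^2)$ for a Dirac fermion and $1/(480\pi^2m^2)$ for a complex scalar. Put $\eta=g^2M_W^2/16\pi^2$, $M=|M_2|$ and $L={\rm tr}\,m_L^{-2}$. Summing over the multiplets gives $\hat W=\hat W_Q+\hat W_H+\hat W_L$, with

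$$
\hat W_Q=\frac{\eta}{20}\,{\rm tr}\,m_Q^{-2},\qquad
\hat W_H=\frac{2\eta}{15|\mu|^2},\qquad
\hat W_L=\eta\Big(\frac4{15M^2}+\frac L{60}\Big), \tag{8}
$$

as in ref. [8].

For the vertex, let a massless lepton have a Yukawa coupling $y$ to a fermion of mass $m$ and a scalar of squared mass $x$. Let $\alpha_1,\alpha_2$ be the Feynman parameters of the two lines adjacent to the current, and let $N_k=N-\alpha_1\alpha_2k^2$, where $N$ is the weighted mean of the three squared masses. Up to constants, the diagrams with the current on the scalar and on the fermion are $|y|^2/16\pi^2$ times, respectively,

$$
-\int d\alpha_1d\alpha_2\,\ln N_k,\qquad
-\int d\alpha_1d\alpha_2\Big[\ln N_k-\frac{m^2+\alpha_1\alpha_2k^2}{N_k}\Big].
$$

By the Ward identity, their values at $k^2=0$ cancel against the wave-function renormalization. With $N=\gamma m^2+(1-\gamma)x$, their slopes are

$$
f_S(m^2,x)=\frac16\int_0^1d\gamma\,\frac{(1-\gamma)^3}{N},\qquad
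f_F(m^2,x)=\frac16\int_0^1d\gamma\,\gamma^3\Big(\frac2N+\frac{m^2}{N^2}\Big). \tag{9}
$$

For the wino, the scalar attachment has the group factor $2g^2T^bT^aT^b=-\frac12g^2T^a$. The two attachments must add up to $2g^2T^bT^bT^a=\frac32g^2T^a$, so the fermion attachment has $2g^2T^a$. For the bino only the scalar carries isospin, and the factor is $\frac12t^2g^2T^a$. In the loop of a higgsino and a right-handed slepton only the fermion carries isospin. Therefore

$$
\frac{R_i}{\eta}=\Big[2f_F(M^2,m_L^2)-\tfrac12f_S(M^2,m_L^2)+\tfrac12t^2f_S(|M_1|^2,m_L^2)\Big]_{ii}
+\delta_{i\tau}\frac{h_\tau^2}{g^2}\Big[f_F(|\mu|^2,m_E^2)\Big]_{\tau\tau}. \tag{10}
$$

The function $f_S$ agrees with the bino form factor of ref. [6], and $f_F$ agrees with the $g^2$ term in eq. (C2) of ref. [2].

For the boxes, eliminate the gauginos in a constant lepton background and expand the slepton determinant to second order. Let $u$ be the squared Euclidean loop momentum, $d=(u+m_L^2)^{-1}$ a matrix in flavour space, and $D_A=(u+|M_A|^2)^{-1}$. After a Fierz rearrangement,

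$$
{\cal L}_{box}=-\frac1{32\pi^2}\sum_{A,B}g_A^2g_B^2\int_0^\infty du\,u\,D_AD_B\Big[u\,J^{AB}\!\cdot J^{BA}-2M_AM_B^*\,J^{BA}\!\cdot J^{BA}\Big]. \tag{11}
$$

Here $A,B$ run over the four electroweak generators and $J_\mu^{AB}=\bar l\gamma_\mu T^AT^Bd\,l$. The second term comes from the Majorana masses. Higgsino boxes involve only the $\tau$ doublet and do not contribute to the three decays.

It is convenient to define

$$
a=uD_1,\quad b=uD_2,\quad p=\sqrt{a(1-a)},\quad q=\sqrt{b(1-b)},\quad \phi=\arg(M_1M_2^*).
$$

Using $T^aT^b=\frac14\delta^{ab}+\frac i2\epsilon^{abc}T^c$, eq. (11) becomes

$$
{\cal L}_{box}=-\frac{g^4}{32\pi^2}\int du\,\big[\beta_3(\bar l\gamma T^ad\,l)^2+\beta_1(\bar l\gamma d\,l)^2\big],
$$

with

$$
\beta_3=\tfrac12b^2+q^2+t^2\big(\tfrac12ab-pq\cos\phi\big),\qquad
\beta_1=\tfrac3{16}(b^2-2q^2)+\tfrac1{16}t^4(a^2-2p^2). \tag{12}
$$

We compare this with the tree term $-(g^2/2M_W^2)(\bar l\gamma T^al)^2$. The flavour-off-diagonal neutral currents contribute to the decay after one more Fierz rearrangement, and we obtain

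$$
X_{ij}=\eta\int du\,\Big[\beta_3\,d_{ii}d_{jj}+\big(2\beta_1-\tfrac12\beta_3\big)|d_{ij}|^2\Big]. \tag{13}
$$

Without flavour mixing, the pure wino part reproduces the box function $F_1$ of ref. [15].

Now set $S_1={\rm tr}\,d$, $S_2={\rm tr}\,d^2$, $E=\frac12(S_1^2-S_2)$ and $O=\sum_{i<j}|d_{ij}|^2$. Since $\sum_{i<j}d_{ii}d_{jj}=E+O$,

$$
\sum_{i<j}X_{ij}=\eta\int du\,(\beta_3E+\beta_OO),\qquad
\beta_O=\tfrac12b^2+\tfrac18(b+t^2a)^2-\tfrac14\big|q+t^2pe^{i\phi}\big|^2, \tag{14}
$$

where $\beta_O=2\beta_1+\frac12\beta_3$. We shall use

$$
E\ge0,\qquad 0\le O\le\tfrac13(S_2-E),\qquad S_2=-\frac{dS_1}{du},\qquad \int_0^\infty S_2\,du=L. \tag{15}
$$

The upper bound on $O$ follows from $O=\frac12(S_2-\sum_id_{ii}^2)$ and $\sum_id_{ii}^2\ge S_1^2/3$.

We can now state the main result. **For all values of the parameters,**

$$
\boxed{\ \Delta=\hat W_Q+\theta_H\hat W_H+\theta_L\hat W_L,\qquad
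1-\frac{35h_\tau^2}{36g^2}\le\theta_H\le1,\qquad \frac17\le\theta_L\le7 .\ } \tag{16}
$$

Here $\theta_H\hat W_H$ collects the terms of eq. (7) that involve higgsinos, and $\theta_L\hat W_L$ those that involve gauginos or left-handed sleptons. The universal approximation amounts to setting $\theta_H=\theta_L=1$.

To prove eq. (16), we first note that dropping either term of $N$ in eq. (9) gives

$$
0<f_S\le\frac1{18x},\qquad 0<f_F\le\frac7{36m^2}. \tag{17}
$$

The Yukawa term in eq. (7) thus lies between $0$ and $-\frac23\cdot\frac7{36}\,\eta h_\tau^2/(g^2|\mu|^2)$. This is the bound on $\theta_H$.

The wino terms are harder, because the vertex correction is negative and can exceed the self-energy. We bring it to the same form as the boxes. Substitute $\gamma=b$ in eq. (9), so that $N=(1-b)(u+x)$ and $db=(1-b)D_2\,du$, and integrate the $N^{-2}$ term by parts. The result is

$$
2f_F(M^2,x)-\tfrac12f_S(M^2,x)=\int_0^\infty du\,\frac{\varrho(b)\,D_2}{u+x},\qquad
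\varrho=b^2-\frac{b^3}3-\frac{(1-b)^3}{12}.
$$

Writing $\Phi=\theta_L\hat W_L/\eta$, we then have

$$
3\Phi=\frac4{5M^2}+\frac L{20}-t^2\,{\rm tr}f_S(|M_1|^2,m_L^2)+\int_0^\infty du\,\big[\beta_3E+\beta_OO-2\varrho D_2S_1\big]. \tag{18}
$$

For the lower bound we first eliminate the bino mass, the phase and the flavour mixing. Let $\kappa=3/256+t^4/16$, and note that $\kappa\ge t^4/8$. Since $p\le\frac12$ and $q^2=b-b^2$,

$$
\beta_3\ \ge\ \tfrac12b+\tfrac12q^2-\tfrac12t^2q\ \ge\ \tfrac12b-\tfrac18t^4\ \ge\ \tfrac12b-\kappa .
$$

Using also $(q+\frac12t^2)^2\le\frac32q^2+\frac34t^4$,

$$
\beta_O\ \ge\ \tfrac58b^2-\tfrac14\big(q+\tfrac12t^2\big)^2\ \ge\ b^2-\tfrac38b-\tfrac3{16}t^4\ \ge\ -3\kappa .
$$

By eq. (15) it follows that

$$
\beta_3E+\beta_OO\ \ge\ \big(\tfrac12b-\kappa\big)E-\kappa(S_2-E)=\tfrac12bE-\kappa S_2 .
$$

By eq. (17), the bino vertex term in eq. (18) is at least $-t^2L/18$. For $t^2\le0.31$ we have

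$$
\frac1{20}-\frac{t^2}{18}-\kappa-\frac1{128}>0.0072>\frac1{140}.
$$

Hence

$$
3\Phi\ge\frac4{5M^2}+\frac L{140}+I,\qquad
I=\int_0^\infty du\,\Big[\tfrac12bE+\tfrac1{128}S_2-2\varrho D_2S_1\Big]. \tag{19}
$$

It remains to bound $I$ for three arbitrary slepton masses. For $b<1/32$ we have $\varrho<0$, so the integrand is positive and this region can be dropped. For $b>1/32$ we write

$$
\tfrac12bE+\tfrac1{128}S_2=\tfrac14bS_1^2-\tfrac14\big(b-\tfrac1{32}\big)S_2 .
$$

We integrate the last term by parts, using $S_2=-dS_1/du$ and $db/du=(1-b)D_2$. Both boundary terms vanish. The slepton masses now enter only through $S_1$:

$$
I\ge\int_{b>1/32}du\,\Big[\tfrac14bS_1^2-n(b)D_2S_1\Big],\qquad
n=2\varrho+\frac{1-b}4=\frac1{12}+\frac b4+\frac{3b^2}2-\frac{b^3}2. \tag{20}
$$

Completing the square in $S_1$ and using $D_2^2\,du=db/M^2$ gives

$$
I\ge-\frac1{M^2}\int_{1/32}^1db\,\frac{n^2}{b},\qquad
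\frac{n^2}b=\frac1{144b}+\frac1{24}+\frac{5b}{16}+\frac{2b^2}3+2b^3-\frac{3b^4}2+\frac{b^5}4 .
$$

The polynomial part integrates to $953/1440$ over $[0,1]$, and it is at least $1/24$ on $[0,1/32]$. Thus

$$
\int_{1/32}^1db\,\frac{n^2}b\le\frac{\ln32}{144}+\frac{953}{1440}-\frac1{768}<0.6846<\frac{24}{35}. \tag{21}
$$

Equation (19) now gives $3\Phi\ge4/(35M^2)+L/140$, which is $\theta_L\ge1/7$.

For the upper bound, let $\omega=(1+t^2)b+t^2/8$. From $q\le\sqrt b\le b+\frac14$ we get $\beta_3\le\omega$. Also $\beta_O\le\frac34b+\frac14t^4\le3\omega$. Equation (15) then gives $\beta_3E+\beta_OO\le\omega S_2$. Since $b\le\sqrt u/2M$, each eigenvalue $x_i$ of $m_L^2$ satisfies

$$
\int_0^\infty du\,\frac{b}{(u+x_i)^2}\le\frac{\pi}{4M\sqrt{x_i}} .
$$

The only vertex term that increases $\Phi$ is $\frac13{\rm tr}f_S(M^2,m_L^2)$, which is at most $L/54$. Therefore

$$
\Phi\le\frac4{15M^2}+\Big(\frac1{60}+\frac1{54}+\frac{t^2}{24}\Big)L+\sum_{i=1}^3\frac{0.343}{M\sqrt{x_i}}. \tag{22}
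$$

By the inequality of arithmetic and geometric means, each term of the sum is at most $8/(15M^2)+0.056/x_i$. Hence $\Phi\le28/(15M^2)+0.105\,L$, and $\theta_L\le7$. This completes the proof of eq. (16).

Let us see how far the result is from optimal. The squark coefficient is exact. Both bounds on $\theta_H$ are sharp, being approached for $m_E\gg|\mu|$ and $m_E\ll|\mu|$. If $h_\tau^2>36g^2/35$, a spectrum with $m_E\ll|\mu|$ and all other sparticles much heavier has $\Delta<0$. Consequently, **$\Delta$ is positive for all spectra if and only if $h_\tau^2\le36g^2/35$**. With the tree-level relation $h_\tau=gm_\tau/(\sqrt2M_W\cos\beta)$, this condition reads $\tan\beta\lesssim65$. For $\tan\beta\lesssim60$ we have $\theta_H\ge1/7$, and so

$$
\tfrac17\hat W\le\Delta\le7\hat W. \tag{23}
$$

The sign also depends on the value of the weak angle. With a very heavy wino and a bino much lighter than flavour-diagonal sleptons, $\Phi\to L(1/60-t^2/54)$, which would be negative for $t^2>9/10$. The theorem is thus a property of the actual couplings, and unitarity alone does not imply it.

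To test the bounds on $\theta_L$, take $m_L^2=xM^2\,\mathbf 1$ and a very heavy bino. The integrals are then elementary:

$$
M^2\Phi=\frac4{15}+\frac1{20x}+\frac{28x^3-93x^2+96x-31-(16x^3-24x^2-12x+14)\ln x}{12(x-1)^4}. \tag{24}
$$

At $x=3$ this equals $\frac65-\frac{97}{96}\ln3$, so that $\theta_L=0.317$. At $x=1/10$ it gives $\theta_L=2.10$. The best possible constants therefore lie between $1/7$ and $0.32$, and between $2.1$ and $7$. These examples also show that, for this observable, the universal approximation can be too large by more than a factor of three, or too small by more than a factor of two.

For an important class of diagrams the heavy-mass expansion can be removed as well. Consider the self-energies of a pure wino, a pure higgsino, or sfermions without left–right mixing, with any masses above $M_Z/2$. This includes the sfermion spectra of both models of ref. [3], with their full stop–sbottom splitting.

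Let $P_{AB}$ be the self-energy for generators $A,B$, where the label $Z$ stands for $g_f=T_3-s^2Q$, and put $\bar P(k^2)=[P(k^2)-P(0)]/k^2$. When only self-energies are kept, eq. (3) reads

$$
\Delta=g^2\,\delta\Big[\frac1{g_Z^2}+\frac{s^4}{e^2}-\frac1{4\sqrt2G_FM_W^2}\Big]
$$

in terms of on-shell couplings. In terms of bare ones, the on-shell $1/g_Z^2$, $s^2$, $1/e^2$ and $1/(4\sqrt2G_FM_W^2)$ are, respectively,

$$
\frac1{g_Z^2}+P'_{ZZ}(M_Z^2),\qquad s^2+e^2\bar P_{ZQ}(M_Z^2),\qquad \frac1{e^2}+P'_{QQ}(0),\qquad \frac1{g^2}+\bar P_{11}(M_W^2).
$$

The bare terms cancel by eq. (4), leaving

$$
\Delta^{obl}=g^2\Big[P'_{ZZ}(M_Z^2)+2s^2\bar P_{ZQ}(M_Z^2)+s^4P'_{QQ}(0)-\bar P_{11}(M_W^2)\Big]. \tag{25}
$$

Let $\Pi$ be the self-energy of one particle for unit charge, and $\rho(\sigma)\ge0$ its spectral density. A particle with definite $T_3$ and $Q$ contributes to the first three terms in the bracket

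$$
T_3^2\,\bar\Pi(0)+\int d\sigma\,\frac{\rho(\sigma)}{\sigma^2}\Big[\frac{2T_3g_fM_Z^2}{\sigma-M_Z^2}+\frac{g_f^2M_Z^4}{(\sigma-M_Z^2)^2}\Big]. \tag{26}
$$

Every such state satisfies $T_3g_f\ge(1-2s^2)T_3^2$. Moreover,

$$
\bar\Pi(M_W^2)-\bar\Pi(0)=\int d\sigma\,\frac{\rho(\sigma)\,M_W^2}{\sigma^2(\sigma-M_W^2)} .
$$

Expression (26) is therefore at least

$$
T_3^2\,\bar\Pi(M_W^2)+(1-2t^2)\,T_3^2\big[\bar\Pi(M_W^2)-\bar\Pi(0)\big].
$$

For a degenerate multiplet, $\bar P_{11}=\sum T_3^2\bar\Pi$. For two scalars of squared masses $x$ and $y$,

$$
\bar\Pi_{xy}(k^2)={\rm const}-\frac1{8\pi^2}\int_0^1\!d\lambda\int_0^1\!d\gamma\,\gamma(1-\gamma)\ln\big[\gamma x+(1-\gamma)y-\lambda\gamma(1-\gamma)k^2\big].
$$

Concavity of the logarithm and the symmetry $\gamma\to1-\gamma$ give $\bar\Pi_{xy}\le\frac12(\bar\Pi_{xx}+\bar\Pi_{yy})$. Hence $\bar P_{11}\le\sum T_3^2\bar\Pi$ for split doublets, with any unitary flavour mixing. Finally, $\bar\Pi(M_W^2)-\bar\Pi(0)\ge M_W^2P_2$. We conclude that, to all orders in $M_Z^2/m_{SUSY}^2$ and $m_t^2/m_{SUSY}^2$,

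$$
\Delta^{obl}\ge(1-2t^2)\,\hat W\ge0.38\,\hat W, \tag{27}
$$

where $\hat W=g^2M_W^2\sum T_3^2P_2$ is evaluated with the physical masses.

We turn to the consequences of eq. (16). With $\eta\simeq17.4\ {\rm GeV}^2$, the deficit of the width is

$$
\frac{\Gamma_Z\Delta}{c^2}\simeq5.6\ {\rm MeV}\,(100\ {\rm GeV})^2\Big[\frac{{\rm tr}\,m_Q^{-2}}{20}+\frac{2\theta_H}{15|\mu|^2}+\theta_L\Big(\frac4{15M^2}+\frac L{60}\Big)\Big]. \tag{28}
$$

This is compatible with the positive shifts found in ref. [3]. A positive $\Delta\rho$ raises $\Gamma_Z$ and the implied value in eq. (3) by the same amount.

Equation (16) also shows that, at this order, the sparticle loops cannot be tuned to imitate the SM. The absolute values of the coefficients in eq. (3) give a total weight $3+2c^2$ to the five observables $\Gamma_Z$, $M_W$, $\bar G$, $B_{inv}$ and $B_L$. For $\tan\beta\lesssim60$, at least one of them must therefore be shifted by a relative amount of $\hat W/32$ or more.

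Conversely, since no term in eq. (16) is negative, an experimental limit $\Delta<\varepsilon$ bounds each mass separately, whatever the other soft parameters may be. For example,

$$
|\mu|>480\ {\rm GeV}\sqrt{\frac{\theta_H\,10^{-5}}{\varepsilon}},\qquad
|M_2|>255\ {\rm GeV}\sqrt{\frac{10^{-5}}{\varepsilon}}. \tag{29}
$$

The attainable $\varepsilon$ depends on the errors in all five observables and in $\alpha$, and we do not estimate it here. Measurements above the $Z$ pole are expected to be more sensitive to $\hat W$ itself [2].

The result has definite limits. It fixes the sign of $\delta\Gamma_Z^{SUSY}$ relative to the other observables; with $(\alpha,G_F,M_Z)$ alone as inputs, no such sign exists. It does not include $\delta\Gamma_Z^H$, and it does not raise the loop order of ref. [4]. Two-loop terms proportional to $\Delta\rho$ may compete with $\hat W_Q$ when the stops dominate. Outside the class covered by eq. (27), we have not bounded the terms of order $1/m_{SUSY}^4$.

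In conclusion, for heavy sparticles and $h_\tau^2\le36g^2/35$, the complete one-loop $R$-odd correction places the $Z$-width below the value implied by $M_W$, the leptonic Fermi constants and the $Z$ branching fractions. Vertex and box diagrams can remove about two thirds of the oblique effect, but they never reverse it. A width above the implied value could not be produced by these loops for any choice of masses, mixings or phases.
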